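# Exact sweep-rate dependence of fragmentation in pair-exchange quenches of a two-mode Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ state of a bosonic two-mode model after its pair-exchange coupling is swept from negative to positive values. All reduced density matrices become those of a mixture of two time-reversed condensates, with weights that we derive in closed form. In a second-order transition, one condensate is selected with certainty at every fixed sweep rate. In a first-order transition, the weights follow an error function of the square root of the rate.

---

A Bose gas is fragmented when its single-particle density matrix has more than one macroscopic eigenvalue [1]. In a single trap, this can happen in the ground state if two modes exchange pairs with a positive coupling [2]. Fischer, Lee, and Xiong asked whether such a state can be reached by sweeping that coupling through zero [3]. Their numerical solutions for $N=100$ and $200$ showed that a moderately fast second-order transition gives pair coherence without fragmentation, which they interpreted as a new phase. A first-order transition suppressed fragmentation only in part. Later work established the robustness of the fragmented ground states [4] and represented them as superpositions of two phase states [5], but did not find the weights that a sweep produces. For related collective models, the passage from a symmetric to an ordered phase has been studied numerically [6] and through Painlevé equations [7]. The sweep of Ref. [3] instead connects two ordered phases directly, and to our knowledge its outcome has not been derived.

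Here we solve this problem for $N\to\infty$ at any fixed sweep rate and for both orders of the transition. We prove the complete suppression of fragmentation in the second-order case and identify the pair-coherent phase as a single condensate with a complex orbital. For first-order transitions, we obtain the degree of fragmentation as an explicit function of the couplings and the rate. Error-function selection laws are known for bifurcations with an applied bias [8]. In the present problem the two final states are exactly degenerate, and the sweep itself supplies the bias. The derivation starts from the $N$-particle Schrödinger equation and controls the errors through the instability and the subsequent nonlinear motion.

The Hamiltonian is [2,3]

$$
H=\frac{A_1}2 n_0(n_0-1)+\frac{A_2}2 n_1(n_1-1)+\frac{A_3}2\left(a_0^{\dagger2}a_1^2+{\rm h.c.}\right)+\frac{A_4}2n_0n_1 . \tag{1}
$$

Let $U=A_1+A_2-A_4>0$ and $\zeta=(A_1-A_2)/U\in[0,1]$. The jump of the ground-state fragmentation at $A_3=0$ is $\Delta\mathcal F=1-\zeta$ in the notation of Ref. [3]. The transition is thus of second order for $\zeta=1$ and of first order for $\zeta<1$.

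We set $\hbar=U=1$, $g=A_3$, and $R=(N+1)/2$, and introduce the spin $J_z=(n_1-n_0)/2$, $J_x-iJ_y=a_0^\dagger a_1$. Up to c-numbers, $H$ has the two forms

$$
H=\tfrac12(J_z-\zeta R)^2+\zeta J_z+g(J_x^2-J_y^2)=a(J_z-m)^2-2gJ_y^2, \tag{2}
$$

where $a=\frac12-g$ and $m=\zeta(R-1)/(1-2g)$. The second form is used only for $g<\frac12$. The degree of fragmentation is $\mathcal F=1-2|\langle\mathbf J\rangle|/N$.

We first recall the stationary states. A condensate $|\mathbf n\rangle$ corresponds to a unit vector $\mathbf n=(x,y,z)$, with $x-iy=\sqrt{1-z^2}\,e^{i\theta}$. The classical motion of a spin of length $R$ under (2) is

$$
\dot z=R\,\partial_\theta h,\qquad \dot\theta=-R\,\partial_zh-\zeta,\qquad h=\tfrac12(z-\zeta)^2+g(1-z^2)\cos2\theta . \tag{3}
$$

The function $h$ has two nondegenerate minima at $z_*=\zeta/(1+2|g|)$. They lie at $\theta=0,\pi$ for $g<0$ and at $\theta=\pm\pi/2$ for $g>0$. We call the latter $\mathbf n_\pm$. In terms of the two modes $\Psi_0,\Psi_1$, their orbitals are

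$$
\varphi_\pm=\sqrt{\tfrac{1-z_*}2}\,\Psi_0\pm i\sqrt{\tfrac{1+z_*}2}\,\Psi_1 .
$$

For $g<0$, the coherent ground state in the continuum limit has equal weight in the even and odd Fock sectors. In the basis $J_z=k$ it reads

$$
\psi_k\propto e^{-(k-m)^2/2\sigma^2},\qquad \sigma^4=2|g|(R^2-m^2)/a . \tag{4}
$$

We now state the dynamical result. Let $g(t)$, $t\ge t_i$, be smooth, nondecreasing, independent of $N$, and bounded together with its derivatives. Let $t_i<0$, $g(0)=0$, and $v=\dot g(0)>0$. The initial state is (4), or any state whose distance from it tends to zero. Fix $t_0>0$ and let $t_N=o(N)$. Then, for every fixed $j$ and uniformly for $t_0\le t\le t_N$, the normalized $j$-particle density matrix is

$$
\varrho^{(j)}(t)=\sum_\pm\frac{1\pm\chi}2\,\big(|\varphi_\pm\rangle\langle\varphi_\pm|\big)^{\otimes j}+o(1), \tag{5}
$$

with

$$
\chi=\operatorname{erf}\left(\zeta\sqrt{\frac{\pi v}{1-\zeta^2}}\right)\quad(\zeta<1),\qquad\qquad \chi=1\quad(\zeta=1). \tag{6}
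$$

In particular,

$$
\mathcal F(t)=1-\sqrt{z_*^2+\chi^2(1-z_*^2)}+o(1). \tag{7}
$$

The weights depend on the sweep only through its slope at the crossing. For the exponential sweep of Ref. [3], with rate $\alpha$ and final coupling $A_f$, this slope is $v=\alpha A_f/U^2$.

The proof uses a comparison between quantum and classical motion, Eq. (8), and a trapping estimate, Eq. (11). We derive these first and then treat $\zeta=1$ and $\zeta<1$ in turn. Constants $C$ are independent of $N$, and $A\circ B=(AB+BA)/2$.

For a function $b$ on the sphere, let $\mathsf T(b)=(N+1)\int b\,|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n/4\pi$. Then $\mathbb E_tb=\langle\mathsf T(b)\rangle_t$ defines the Husimi probability distribution $\mathbb P_t$. Its moments are normalized antinormally ordered correlators, so they determine $\varrho^{(j)}$ up to $O(1/N)$. It therefore suffices to show that $\mathbb P_t$ concentrates at $\mathbf n_\pm$ with weights $(1\pm\chi)/2$.

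Let $\nabla$ and $\Delta$ be the gradient and Laplacian on the sphere, and let $L_j=(\mathbf e_j\times\mathbf n)\cdot\nabla$. Rotational covariance gives $i[J_j,\mathsf T(b)]=\mathsf T(L_jb)$. The identity $2J_j\circ|\mathbf n\rangle\langle\mathbf n|=(Nn_j+\nabla_j)|\mathbf n\rangle\langle\mathbf n|$ is immediate for $N=1$ and extends to all $N$ by the product rule. Integrating by parts and using $[\Delta,n_j]=2\nabla_j-2n_j$, we find

$$
i[J_j^2,\mathsf T(b)]=\mathsf T\big((2Rn_j-\tfrac12[\Delta,n_j])L_jb\big).
$$

Hence $i[H,\mathsf T(b)]=\mathsf T(\mathcal Lb)$ with $\mathcal L=\mathcal L_0-[\Delta,\mathcal L_0]/4R$, where $\mathcal L_0$ generates the flow (3). As in the Weyl calculus for spins [9], the operator $\mathcal S=1-\Delta/4R$ removes the leading correction:

$$
\mathcal L\mathcal S=\mathcal S\mathcal L_0+[\Delta,\mathcal L_0]\Delta/16R^2 .
$$

Here $[\Delta,\mathcal L_0]$ is of second order, with coefficients $O(R)$. Write $\dot b=(\partial_t+\mathcal L_0)b$ for the classical derivative and $\|\cdot\|_j$ for the $C^j$ norm. Integration of $d\,\mathbb E_t(\mathcal Sb)/dt$ gives

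$$
\Big|\mathbb E_{t''}b-\mathbb E_{t'}b-\int_{t'}^{t''}\mathbb E_t\dot b\,dt\Big|\le\frac CR\Big[\|b(t')\|_2+\|b(t'')\|_2+\int_{t'}^{t''}\big(\|\dot b\|_2+\|b\|_4\big)dt\Big]. \tag{8}
$$

We apply (8) to adiabatic invariants, constructed by classical averaging [10]. Because the wells shrink as $t\to0$, we use rescaled coordinates $w$ and the rescaled energy $e=h/|t|^{2\gamma}$. For $\zeta=1$ we take

$$
\gamma=1,\quad w=\sqrt{\tfrac{2(1-z)}{|t|}}(\cos\theta,\sin\theta),\quad e=\tfrac{|w|^4}8+\tfrac g{|t|}\Big(1-\tfrac{|t||w|^2}4\Big)(w_1^2-w_2^2).
$$

For $\zeta<1$ and $t>0$ we take

$$
\gamma=\tfrac12,\quad w=\Big(\theta,\tfrac{z-\zeta}{\sqrt t}\Big),\quad e=\tfrac{w_2^2}2+\tfrac gt\big[1-(\zeta+\sqrt t\,w_2)^2\big]\cos2w_1 .
$$

In both cases (3) becomes

$$
t\dot w=\varepsilon^{-1}X+Y,\qquad \varepsilon=1/(R|t|^{1+\gamma}), \tag{9}
$$

where $X$ is, up to sign, the Hamiltonian vector field of $e$. On each side of the crossing, $e$, $X$, and $Y$ are smooth in $(w,\sqrt{|t|})$ down to $t=0$.

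Within a well, let $I(w,t)$ be the $w$-area enclosed by the level curve through $w$, and let $\Pi$ be the period of $X$ on that curve. By the Morse lemma, both are smooth even at the minimum. Put $G=t\partial_tI+Y\cdot\nabla I+\gamma I$.

The function $G$ has zero mean over each period. Indeed, it is proportional to the derivative of the true area $|t|^\gamma I$. The change of $h$ contributes to this derivative a multiple of $\partial_th$ minus its orbit average. The rotation $-\zeta\partial_\theta$ preserves area and so contributes zero on average.

Consequently $u=-\Pi^{-1}\int_0^\Pi t'\,G(e^{t'X}w)\,dt'$ is smooth and solves $X\cdot\nabla u=-G$. The corrected action $\tilde I=I+\varepsilon u$ then obeys

$$
t\,\dot{\tilde I}=-\gamma\tilde I+O(\varepsilon). \tag{10}
$$

This holds with all $w$-derivatives, uniformly for bounded $t$ on compact subsets of the open well.

The trapping estimate is as follows. Let $K$ be a compact subset of the open $\pm$ well of $e$ at $t=0^+$, and let $\delta_0>0$. There is an $\varepsilon_0>0$ such that, if $t_2\to0^+$ and $\varepsilon(t_2)\le\varepsilon_0$, then

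$$
\mathbb P_t\big(|\mathbf n-\mathbf n_\pm|<\delta_0\big)\ge\mathbb P_{t_2}(w\in K)-o(1),\qquad t_0\le t\le t_N . \tag{11}
$$

To prove it, choose $\max_KI<I_1<I_2$, with $I_2$ smaller than the area of the well. Let $\Theta$ decrease smoothly from 1 at $I_1$ to 0 at $I_2$. Take $b=\Theta(\lambda\tilde I)$ in the well and $b=0$ elsewhere. Here $\lambda(t)$ rises from 1 to a large constant during a time $O(t_2)$, with $t\dot\lambda/\lambda\le\gamma/2$, and then stays fixed.

For small $\varepsilon_0$, Eq. (10) gives $\dot b\ge0$. Also $\|b\|_j\le Ct^{-j/2}$ and $\|\dot b\|_2\le Ct^{-2}$, so the error in (8) on $[t_2,t_0]$ is $O(1/Rt_2)=o(1)$. At $t_0$ the probability has thus been carried into an arbitrarily small disc around the minimum.

For $t\ge t_0$ no rescaling is needed. The same construction gives a corrected true area whose classical derivative is $O(1/R)$. A fixed cutoff of it changes its expectation by $O(t/R)=o(1)$, which proves (11).

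We turn to the second-order transition, $\zeta=1$. Set $\omega=\sqrt{2Rv}$, $\tau=\omega t$, and $\rho=R(1-z)/\omega$, and fix a large $T$. Let $\Phi$ be smooth, concave, and nondecreasing, equal to $I$ near $I=0$ and constant beyond a small positive value. For $t_i\le t\le-T/\omega$, take $b=|t|\Phi(\tilde I)$ near the minimum at $\theta=0$, and extend $b$ by its constant value to the rest of the sphere.

Concavity and (10) give

$$
\dot b=\tilde I\,\Phi'(\tilde I)-\Phi(\tilde I)+O(\varepsilon)\le C/Rt^2 .
$$

The error in (8) is $O(R^{-1}\ln R)$, since $\|b\|_4+\|\dot b\|_2\le C/|t|$. In the state (4), $\langle\mathbf J\rangle/R$ lies within $O(1/R)$ of the minimum, so $\mathbb E_{t_i}b=O(1/R)$. Therefore

$$
\mathbb E\,\Phi(I)\le C/T^2+o(1)\qquad\text{at }\tau=-T, \tag{12}
$$

with $C$ independent of $T$.

On compact sets of $\tau$ and $\sqrt\rho\,e^{i\theta}$, the flow (3) agrees up to smooth terms of order $R^{-1/2}$ with

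$$
\rho'=2\tau\rho\sin2\theta,\qquad\theta'=\rho+\tau\cos2\theta . \tag{13}
$$

For compactly supported test functions transported by (13), Eq. (8) shows that the expectation changes by $O(R^{-1/2})$ over bounded intervals of $\tau$. Every subsequential limit of the Husimi distributions is thus transported by (13), and by (12) it has total mass one.

Define $Z=\rho e^{2i\theta}+\tau$. The limiting energy is $e=2v^2(|Z|^2/\tau^2-1)$, so $I$ is comparable to $|Z|^2/\tau^2$ near a minimum. Fatou's lemma applied to (12) now shows that almost every trajectory has a sequence $\tau_k\to-\infty$ along which $Z$ is bounded and $\theta\to0$ modulo $2\pi$.

We claim that every such trajectory is captured in the well at $\theta=+\pi/2$. The proof rests on two exact consequences of (13):

$$
Z'=1+2i\rho Z,\qquad \Xi'=-2\tau\sin^22\theta,\quad\text{where }\ \Xi=\sin2\theta-|Z|^2 . \tag{14}
$$

For $\tau<0$, $\Xi$ is nondecreasing and bounded along $\tau_k$, so it has a finite limit at $-\infty$. It follows that $Z$ is bounded, $\rho=|\tau|+O(1)$, and $\sin2\theta={\rm Im}\,Z/\rho\to0$. It also follows that $|Z|^2$ has a limit and that $({\rm Im}\,Z)^2/|\tau|$ is integrable at $-\infty$.

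The integral of $Z^2/|\tau|=(Z^2)'/4i\tau^2+O(\tau^{-2})$ converges there too. Since $|Z|^2=2({\rm Im}\,Z)^2+{\rm Re}\,Z^2$, the limit of $|Z|^2$ must vanish. Hence $\Xi(-\infty)=0$. Moreover, $\sin2\theta$ cannot vanish on a half-line, because $\rho$ would then be constant. Thus $\Xi>0$ for all $\tau\le0$, which confines $\theta$ to $(0,\pi/2)$.

For $\tau\ge0$ consider

$$
\Lambda=\Xi+\tau^2=\sin2\theta-\rho^2-2\tau\rho\cos2\theta,\qquad\Lambda'=2\tau\cos^22\theta . \tag{15}
$$

This quantity stays positive, whereas it would be negative at $\theta=0$ or $\pi$. So $0<\theta<\pi$ for all time, and also $\rho\le2\tau+1$.

Suppose $\Lambda$ were bounded. Then $\int\cos^22\theta\,d(\tau^2)<\infty$, and since $d\theta/d(\tau^2)$ is bounded for $\tau\ge1$, we would have $\sin2\theta\to\pm1$. The upper sign makes $\rho$ grow faster than exponentially. The lower sign gives $\tau\rho\to0$ and $\Lambda\to-1$. Both are impossible, so $\Lambda\to\infty$.

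Completing the square in (15) gives $\Lambda-1\le\tau^2\cos^22\theta=\tau\Lambda'/2$. Hence $(\Lambda-1)/\tau^2$ is nondecreasing and eventually positive. It is a lower bound for $1-|Z|^2/\tau^2$, so the trajectory eventually stays in a compact subset of the $+$ well, as claimed.

A single compact set $K$ therefore holds probability arbitrarily close to one at all large $\tau$. Applying (11) at $t_2=T/\omega$, where $\varepsilon=2v/T^2$, proves (5) with $\chi=1$.

We next consider the first-order transition, $\zeta<1$, where quantum fluctuations decide the outcome. From here on,

$$
s=\sqrt{1-\zeta^2},\qquad\omega=(4vs^2R^2)^{1/3},\qquad\tau=\omega t,\qquad f=\zeta\sqrt v/s .
$$

The first step is to show that at $\tau=-T$ the state equals the instantaneous Gaussian (4), up to a phase and an error $CT^{-3/4}$ in norm.

The pair-exchange term acts as $\frac g2(e^{\partial_k}d\,e^{\partial_k}+e^{-\partial_k}d\,e^{-\partial_k})$, where $d(k)^2=(R^2-k^2+\frac14)^2-R^2$. Away from the poles, $d(k)-(R^2-k^2)$ is a smooth function of $k/R$, bounded with its derivatives. Insert $\psi_k=\sigma^{-1/2}\phi(t,\eta)$, with $\eta=(k-m)/\sigma$. On polynomials times $e^{-\eta^2/2}$, Taylor's formula gives the generator of $\phi$, up to a real constant, as

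$$
a\sigma^2(\eta^2-\partial_\eta^2)+V_1+V_2+O(1/\sigma).
$$

The symmetric operators $V_1$ and $V_2$ are odd and even under $\eta\to-\eta$, respectively:

$$
V_1=\frac{i\dot m}\sigma\partial_\eta-\frac{4gm}\sigma\,\partial_\eta\eta\,\partial_\eta,\qquad
V_2=\frac{i\dot\sigma}\sigma\,\eta\circ\partial_\eta-2g\,\partial_\eta\circ(\partial_\eta\circ\eta^2)-\frac a3\partial_\eta^4 .
$$

Cutting off the Gaussian tails near the poles causes only exponentially small errors.

Put $\nu=(R|t|^{3/2})^{-1/2}$. Since $\sigma^2\asymp R|t|^{1/2}$, the coefficients of $V_j$ are $O(\sigma^2\nu^j)$, and $1/\sigma\le C\nu/|t|$. Second-order stationary perturbation theory gives an approximate eigenfunction $\phi_0+\phi_1+\phi_2$ with a real eigenvalue. Here $\phi_0\propto e^{-\eta^2/2}$ is independent of time. For $j=1,2$, the function $\phi_j$ is a polynomial times $\phi_0$, of size $O(\nu^j)$ and with time derivative $O(\nu^j/|t|)$.

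The residual in the time-dependent equation is therefore $O(\sigma^2\nu^3+\nu/|t|)=O(\nu/|t|)$. Its integral up to $t=-T/\omega$ is $O(T^{-3/4})$, which by unitarity bounds the error. We may thus restart from (4) at $\tau=-T$ and let $T\to\infty$ at the end. Until then, constants may depend on $T$.

To follow the crossing, define

$$
q=-\frac{\sqrt\omega J_y}{Rs},\qquad p=-\frac{J_z-m}{\sqrt\omega},\qquad\xi=\frac{J_x}{Rs}.
$$

These operators obey $[q,p]=i\xi$, $[p,\xi]=iq/\omega$, and $\|[q,\xi]\|\le C/\omega$. Their Heisenberg equations are

$$
q'=2a\,\xi\circ p,\qquad p'=\tilde\tau\,\xi\circ q+\tilde f,\qquad\xi'=-\omega^{-1}\big[(1+2g)\,p\circ q+O(\tau)\,q\big], \tag{16}
$$

with $\tilde\tau=\omega g/v$ and $\tilde f=\dot m/\omega^{3/2}$. The force $\tilde f$ is the bias. It arises because the equilibrium population imbalance $m$ moves during the sweep.

Let $r(\tau)=\exp[\frac23\max(\tau,0)^{3/2}]$. We use (16) up to the time $\tau_1=\omega t_1$ defined by

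$$
r_1\equiv r(\tau_1)=\sqrt\omega\,R^{-\delta},\qquad\delta=s^2/1000 .
$$

Then $\tau_1\asymp(\ln R)^{2/3}$. On $[-T,\tau_1]$, the numbers $g$, $\tilde\tau-\tau$, and $\tilde f-f$ are at most $R^{o(1)}/\omega$ in size. We claim that on this interval

$$
\|q\psi\|+\|p\psi\|\le R^{o(1)}r,\qquad\|(\xi-1)\psi\|\le R^{o(1)}r/\sqrt\omega . \tag{17}
$$

To see this, note that $J_x^2\le R^2-J_z^2$ implies

$$
\xi^2\le1+C(1+|\tau|+|p|)/\omega. \tag{18}
$$

Split $p\psi$ into its parts with $|p|\le\omega^{3/4}$ and $|p|>\omega^{3/4}$. On the first part use (18). For the second, use that $\xi q$ has norm $O(\sqrt\omega)$ and changes $J_z$ by at most 2. By Chebyshev's inequality, the component of $\xi q\psi$ with $|p|>\omega^{3/4}$ then has norm at most $C\omega^{-1/4}\|p\psi\|$. Together these give

$$
|\langle q\psi,\xi p\psi\rangle|\le(1+C\omega^{-1/4})\|q\psi\|\|p\psi\|+C\omega^{-1/4}\|p\psi\|^2 .
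$$

By (16), $M=1+\langle p^2\rangle+\tau\langle q^2\rangle$ therefore satisfies $M'\le(2\sqrt\tau+C)M$ for $\tau\ge1$. On $[-T,1]$ the second moments stay bounded by Gronwall's inequality, because $\|\xi\|\le1/s$. This proves the first bound in (17). The equation for $\xi'$ then gives $1-\langle\xi\rangle\le R^{o(1)}r^2/\omega$. The second bound follows from (18) and $\langle(\xi-1)^2\rangle=\langle\xi^2\rangle-1+2(1-\langle\xi\rangle)$.

We now adapt the linear invariants of a driven oscillator [11]. For a real solution of Airy's equation $\beta''=\tau\beta$, let

$$
W=\beta p-\beta'q-f\int_{-T}^\tau\beta .
$$

Its Heisenberg derivative is

$$
W'=\tilde\tau\beta\,(\xi-1)\circ q-2a\beta'(\xi-1)\circ p+(\tilde\tau-\tau)\beta q+2g\beta'p+(\tilde f-f)\beta .
$$

If $\beta$ and $\beta'$ are uniformly bounded, the commutators above show that (17) also holds for $e^{i\mu W}\psi$ when $\mu$ is bounded. Use $(e^{i\mu W})'=i\int_0^\mu e^{i\mu'W}W'e^{i(\mu-\mu')W}d\mu'$, and in each product let one factor act to the left and the other to the right. The Cauchy–Schwarz inequality gives

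$$
\Big|\frac d{d\tau}\langle e^{i\mu W}\rangle\Big|\le R^{o(1)}\,(|\beta|+|\beta'|)\,\frac{r^2}{\sqrt\omega}. \tag{19}
$$

For $\beta={\rm Ai}$, the integral of (19) up to $\tau_1$ is at most $R^{-\delta+o(1)}$. At $\tau=-T$, the operator $q$ acts on displaced Gaussians as $i\partial_p+o(1)$, and (4) tends to the oscillator ground state of frequency $\sqrt T$. So at $\tau_1$ the observable $Q={\rm Ai}\,p-{\rm Ai}'q$ has a Gaussian limit law, with

$$
\text{mean }\ f\!\int_{-T}^\infty\!{\rm Ai}\ \longrightarrow f,\qquad\text{variance }\ \frac{T\,{\rm Ai}(-T)^2+{\rm Ai}'(-T)^2}{2\sqrt T}\longrightarrow\frac1{2\pi}. \tag{20}
$$

The arrows denote the later limit $T\to\infty$.

For $\beta=R^{\delta/2}r_1^{-2}\,{\rm Bi}$, the integral of (19) is at most $R^{-\delta/2+o(1)}$. In this case the initial $W$ and the term $f\int\beta$ both tend to zero. Thus $V={\rm Bi}\,p-{\rm Bi}'q$ is $o(r_1^2R^{-\delta/2})$ in probability at $\tau_1$.

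Both statements carry over to the Husimi distribution, with $\mathbf J$ replaced by $R\mathbf n$. For a unit vector $\mathbf e$ and a given outcome $\mathbf J\cdot\mathbf e=k$, the variable $(1+\mathbf n\cdot\mathbf e)/2$ has a beta distribution with parameters $N/2\pm k+1$. So $R\,\mathbf n\cdot\mathbf e-k$ has mean square $O(R)$. The coefficients of $\mathbf J$ in our two observables $W$ are at most $R^{3\delta/2+o(1)}/\omega\ll R^{-1/2}$ at $\tau_1$, so this noise is negligible. In the same way, (17) shows that $x>0$ with probability tending to one.

We may now treat $q$ and $p$ as ordinary random variables. The Wronskian of ${\rm Ai}$ and ${\rm Bi}$ is $1/\pi$, so at $\tau_1$, with probability tending to one,

$$
q=\pi\,{\rm Bi}\,[Q+O(R^{-\delta/3})],\qquad p=\pi\,{\rm Bi}'\,[Q+O(R^{-\delta/3})]. \tag{21}
$$

It remains to show that the sign of $Q$ fixes the final well, although the state is still close to the separatrix. Let $\kappa=(z-m/R)/\sqrt g$, and measure the depth below the separatrix by

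$$
D=2y^2-a\kappa^2+\frac{\dot g\,\kappa xy}{4Rg^{3/2}} . \tag{22}
$$

The first two terms equal $(2s^2/\omega)(q^2-2ap^2/\tilde\tau)$. By (21) and ${\rm Bi}'/{\rm Bi}=\sqrt\tau-1/4\tau+O(\tau^{-5/2})$, this is $R^{-2\delta+o(1)}Q^2$ at $t_1$. The last term is positive there, because $pq>0$ and $x>0$. Hence, with probability tending to one, $D\ge2R^{-3\delta}$ and $\sin\theta$ has the sign of $Q$.

The flow (3) reads

$$
\dot x=-R(2a\sqrt g\,\kappa+4gz)y,\qquad\dot y=2aR\sqrt g\,\kappa x,\qquad\dot z=4Rgxy .
$$

For $t_1\le t\le R^{-1/2}$ we have $\varepsilon=o(1)$, and differentiation of (22) gives

$$
\begin{aligned}
\frac g{\dot g}\dot D&=\frac{\kappa^2}2+x^2y^2+\frac a2\kappa^2(x^2-y^2)+O(\sqrt g)\,\kappa+O(\varepsilon)\,\kappa xy+O\Big(\frac1{Rg}\Big)\\
&\ge\tfrac15(\kappa^2+x^2y^2)-CR^{-1/3}.
\end{aligned}
$$

If $0<D\le s^2$, then $\kappa^2+x^2y^2\ge s^2D/7$. This is immediate for $\kappa^2\ge s^2/4$. Otherwise $y^2\le9s^2/16+o(1)$, so $x^2\ge s^2/3$, and the inequality follows from (22). Consequently

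$$
t\dot D\ge s^2D/40\qquad\text{for }R^{-3\delta}\le D\le s^2 . \tag{23}
$$

Put $\ell(t)=R^{-3\delta}(t/t_1)^{s^2/40}$ and define $t_2$ by $\ell(t_2)=s^2/2$. Then $t_2=O(t_1R^{0.12})\ll R^{-1/2}$. Let $b_\pm$ be a smooth nondecreasing function of $D/\ell$, equal to 0 below 1 and to 1 above 2, restricted to $\pm\sin\theta>0$. The restriction is smooth because $D\le0$ at $y=0$.

By (23), $\dot b_\pm\ge0$. On the support of $b_\pm$ the variable $\kappa$ is bounded, and $D$ and $t\dot D$ are polynomials in $x,y,z,\kappa$ with bounded coefficients. Hence $\|b_\pm\|_j\le C(R^{3\delta}/\sqrt t)^j$ and $\|\dot b_\pm\|_2\le CR^{9\delta}/t^2$. The error in (8) is $O(R^{12\delta}/Rt_1)=o(1)$.

At $t_2$, the support of $b_\pm$ satisfies $D=s^2-e/v+o(1)\ge s^2/2$. It therefore lies in a fixed compact subset of the well $e<vs^2$, and (11) applies. The weights at $\mathbf n_\pm$ are thus asymptotically at least the probabilities of $\pm Q>0$. These probabilities sum to one, so equality holds. Letting $T\to\infty$ in (20) gives $\chi=\operatorname{erf}(\sqrt\pi f)$ and completes the proof of (5)–(7).

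For the first-order parameters of Fig. 1(b) in Ref. [3], $U=0.6$, $\zeta=2/3$, and $A_f=0.4$. The late-time limit of (7) is then

$$
\mathcal F=1-\tfrac17\sqrt{4+45\operatorname{erf}^2\!\big(\sqrt{8\pi\alpha/9}\,\big)} . \tag{24}
$$

It falls from the ground-state value $5/7$ to zero on a scale of $\alpha$ that is independent of $N$. As $\Delta\mathcal F\to0$, this scale shrinks in proportion to $\Delta\mathcal F$, so (6) joins the second-order result continuously. At $\zeta=0$ the bias vanishes, and fragmentation is complete at every fixed rate. For a sweep that stays at $g>0$ and starts from a state concentrated at $\mathbf n_\pm$, the last step in the proof of (11) shows that $\chi$ is conserved. This accounts for the robustness found in Ref. [3] for such sweeps.

We finally evaluate the coherence measures $g_1=\langle J_x\rangle$ and $g_2=\langle J_x^2-J_y^2\rangle$. From (5),

$$
\frac{\langle a_0^\dagger a_1\rangle}N=\frac{i\chi}2\sqrt{1-z_*^2}+o(1),\qquad\frac{g_2}{N^2}=-\frac{1-z_*^2}4+o(1). \tag{25}
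$$

The pair coherence takes its ground-state value at every fixed rate, so its reduction in the first-order data of Ref. [3] is a finite-size effect. The ratio $g_1/N$ vanishes because the single-particle coherence is purely imaginary. For $\zeta=1$, all reduced density matrices factorize, and the pair-coherent phase is a complete condensate in the orbital $\varphi_+$. Its relative phase agrees in both size and sign with the even–odd phase difference $+\pi/2$ found numerically in Ref. [3].

In summary, a sweep of the pair-exchange coupling through zero divides the state between two time-reversed condensates, with weights given exactly by (6) at large $N$. This single formula covers the complete suppression of fragmentation at the second-order transition and its rate dependence along the whole first-order line. It holds within the two-mode model, without a Josephson term, for times $o(N)$. We have not derived a convergence rate in $N$ or treated sweep rates that vanish as $N$ grows.
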